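\documentclass[11pt]{article}
\usepackage{mathpazo}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{itemsep=2pt,topsep=3pt,leftmargin=*}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\NN}{\mathrm{NN}}
\newcommand{\MST}{\mathrm{MST}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\D}{\mathcal{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Optimal and Instance-Optimal Algorithms\\ for Stochastic Online Sorting and TSP}
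\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{Online TSP}, $n$ points of a metric space arrive one at a time, and each must be written permanently into a free cell of an array of length $n$. The cost is the total distance between points in neighbouring cells. On the real line this is \emph{Online Sorting}. Kalavas, Platanos and Tolias gave an algorithm that is $O(\log^2 n)$-competitive with high probability for uniform points in $[0,1]^d$. Later work found the optimal expected cost for uniform points in the cube, and the optimal ratio for random-order inputs on the line.

We settle the problem, up to absolute constants, for every metric space and every distribution. First, we give an algorithm that is $O(\log n)$-competitive with high probability for any point set arriving in random order, which is optimal. It is $O(1)$-competitive with high probability for uniform points in any dimension $d\ge2$. Second, we show that for every distribution the least achievable expected cost is within a constant factor of the expected weight of the tree that joins each point to its nearest predecessor. The lower bound holds for algorithms that know the distribution. The upper bound is attained by one algorithm that knows only $n$ and needs only random arrival order.
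\end{abstract}

\section{Introduction}

In the \emph{Online Traveling Salesperson Problem}, points $x_1,\dots,x_n$ of a metric space are revealed in sequence. The algorithm knows $n$ and owns an array $A$ with $n$ cells. It must commit each point to a free cell before it sees the next one, and it pays $\cost(A)=\sum_{i<n}\dist(A[i],A[i+1])$. The offline optimum $\OPT$ is the length of a shortest Hamiltonian path through the points. Aamand, Abrahamsen, Beretta and Kleist~\cite{AABK} introduced the problem on the line, as \emph{Online Sorting}, and proved that the deterministic competitive ratio against an adversary is $\Theta(\sqrt n)$. Abrahamsen, Bercea, Beretta, Klausen and Kozma~\cite{ABBKK} extended the lower bound to randomized algorithms and began the study of other metrics. Bertram~\cite{Ber} extended the upper bound to all metrics.

\subparagraph*{Stochastic Inputs.}
For i.i.d.\ uniform points in $[0,1]$, Abrahamsen et al.~\cite{ABBKK} achieved the ratio $\widetilde O(n^{1/4})$. Kalavas, Platanos and Tolias~\cite{KPT} achieved $O(\log^2 n)$ with high probability, both in $[0,1]$ and in $[0,1]^d$. Independently, Hu~\cite{Hu} obtained expected cost $\log n\cdot2^{O(\log^*n)}$ in $[0,1]$, together with a lower bound of $\Omega(\log n)$. Hermansen~\cite{Her} then reached the optimal expected ratios for uniform points: $O(\log n)$ for $d=1$ and $O(1)$ for $d\ge2$.

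\subparagraph*{Random-Order Inputs.}
In this model an adversary fixes a multiset $X$ of $n$ points, which arrive in uniformly random order. It includes i.i.d.\ samples from any unknown distribution, as one sees by conditioning on the sampled multiset. Platanos and Tolias~\cite{PT} obtained the high-probability ratios $O(\log^2 n)$ for Online Sorting and $O(\log^3n)$ for Online TSP. Fan and Kang~\cite{FK} proved that the optimal high-probability ratio on the line is $\Theta(\log n)$. These results leave open the optimal ratio in general metrics. They also do not explain what makes one distribution easier than another.

\subsection{Our Contributions}

Our first theorem improves both main theorems of~\cite{KPT} and removes their assumptions on the space and the distribution.

\begin{theorem}\label{thm:whp}
Algorithm~\ref{alg:sweep} is deterministic and satisfies the following.
\begin{enumerate}[label=(\alph*)]
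\item For every constant $\alpha>0$ and every $n$ points of any metric space, arriving in random order, its cost is $O(\log n)\cdot\OPT$ with probability at least $1-n^{-\alpha}$.
\item For i.i.d.\ uniform points in $[0,1]^d$ with $d\ge2$, its cost is $O(1)\cdot\OPT$ with probability $1-O(e^{-cn^{1/4}})$. Neither $c>0$ nor the hidden constants depend on $d$.
\end{enumerate}
\end{theorem}

Part (a) is optimal by the lower bounds on the line~\cite{Hu,FK}. Part (b) is a high-probability counterpart of the bound in~\cite{Her}.

Our main result determines the optimal cost separately for each distribution. For a multiset $X$ in random order, let
\[
\NN(X)=\E\Big[\sum_{t=2}^n\ \min_{s<t}\dist(x_t,x_s)\Big].
\]
This is the expected weight of the \emph{online nearest-neighbour tree}. For a distribution $\D$, let $\NN_n(\D)$ be the same expectation for $n$ i.i.d.\ samples from $\D$.

\begin{theorem}\label{thm:upper}
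There is a randomized online algorithm whose expected cost is $O(\NN(X))$ for every multiset $X$ in every metric space, when $X$ arrives in random order. The algorithm uses only $n$ and the distances between points that have arrived.
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $\D$ be a Borel distribution on a separable metric space. On $n$ i.i.d.\ samples from $\D$, every randomized online algorithm has expected cost at least $\NN_n(\D)/22$, even if it knows $\D$.
\end{theorem}

\begin{corollary}
For every $\D$ and $n$, the optimal expected online cost is $\Theta(\NN_n(\D))$, with absolute constants. A single algorithm that does not know $\D$ attains it.
\end{corollary}

One always has $\NN(X)=O(\log n)\cdot\OPT$~\cite{IW}, but $\NN(X)$ can be much smaller. For example, in an ultrametric the relation $\dist\le r$ is an equivalence, and only the first point of each class can create an edge longer than $r$. The nearest-neighbour tree is therefore a minimum spanning tree. So Theorem~\ref{thm:upper} gives a \emph{constant} expected competitive ratio on all ultrametrics. This includes the uniform metric, where the adversarial ratio is $\Theta(\log n)$~\cite{ABBKK}.

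Theorems~\ref{thm:whp} and~\ref{thm:upper} use different algorithms, and Theorem~\ref{thm:upper} bounds only the expectation. Its constant is very large, and we do not try to optimize it.

\subsection{Technical Overview}

\subparagraph*{An $O(\log n)$-Competitive Algorithm.}
We label the empty cells with points that have already arrived. In each phase we take a sample of past points and relabel the cells left over from the previous phase so that they fit this sample. We then add fresh cells along a tour of the sample, and send each arrival to the nearest label that still has room. All matchings involved have constant slack, so a phase costs $O(\OPT)$, with an exponential tail. Allocating fresh cells to compensate for past imbalances goes back to~\cite{KPT,Hu}, and Hermansen~\cite{Her} achieved constant expected cost per phase for uniform points. An ascent through finer samples, followed by a descent through coarser ones, was used in~\cite{PT}.

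\subparagraph*{An Instance-Optimal Algorithm.}
To reach $O(\NN(X))$ we cannot pay for a tour in every phase, since a long edge may be paid for only $O(1)$ times overall. We must hand out cells early, and later correct sampling errors over long distances at almost no cost. Our tool is a \emph{pipe}, an interval of empty cells with different labels at its two ends. Cells can be taken from either end for free.

We build a tree on the samples and put a pipe on each edge. In each phase a pipe releases a prescribed number of cells, and we choose only how to divide them between its ends. This choice sends a flow of capacity along the edge. The prescribed number exceeds the typical sampling error of the subtree below the edge, so these flows almost always cancel the errors. The released cells are spread over a small random subtree, which rarely contains a given long edge. To keep them from creating a surplus there, we count them in advance as \emph{credit}.

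\subparagraph*{The Lower Bound.}
Suppose that a point still has an empty neighbouring cell when $m$ arrivals remain. With probability at least $1/2$, all of these arrivals miss a ball of mass $1/(2m)$ around it. Summing the radii of such balls gives $\Omega(\NN_n(\D))$. This extends Hu's bound~\cite{Hu} for the uniform distribution on $[0,1]$.

\subsection{Other Related Work}

\subparagraph*{Variants.}
With $(1+\varepsilon)n$ cells, adversarial Online TSP has a polylogarithmic competitive ratio for fixed $\varepsilon>0$~\cite{APV}. Algorithms with predictions are studied in~\cite{BBIKP}.

\subparagraph*{Nearest Neighbours and Load Balancing.}
The online nearest-neighbour tree arises in the greedy algorithm for online Steiner tree~\cite{IW} and in geometric probability~\cite{PW}. Balancing loads by biasing a choice between the two ends of an edge, according to a flow, also appears in graphical balanced allocation~\cite{BF}.

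\section{General Algorithmic Framework}\label{sec:framework}

We assume $n\ge2$ and treat the elements of $X$ as distinct, even if some are at distance zero. We write $\MST(U)$ for the weight of a minimum spanning tree of $U$. Note that $\MST(U)\le\OPT$ for $U\subseteq X$, and that $\E\dist(x_s,x_t)\le\NN(X)$ for all fixed $s,t$.

\subparagraph*{Plans.}
A \emph{plan} divides the array into intervals called \emph{segments}. Each segment has a left and a right \emph{label}, which are points that have arrived. A filled cell is a segment, labelled on both sides by its content. A segment of empty cells is either a \emph{block}, whose two labels are kept equal, or a \emph{pipe}. The \emph{length} of a plan is the length of the walk through all its labels from left to right. We start with one block labelled $x_1$, which has length zero. Once the array is full, the length equals $\cost(A)$.

The \emph{cost} of an operation is the resulting increase in length. The triangle inequality gives the following bounds.
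\begin{itemize}
\item \emph{Relabelling} a block, or one end of a pipe, from $y$ to $y'$ costs at most $2\dist(y,y')$.
\item \emph{Releasing} new segments from an end labelled $y$ means cutting them off that end and labelling them. It costs at most the length of the closed walk from $y$ through the new labels.
\end{itemize}
In particular, splitting a block is free, and placing $x$ in the first cell of a block labelled $y$ costs at most $2\dist(x,y)$. A segment with no cells left is deleted, which does not increase the length.

\subparagraph*{Transport Cost.}
We identify a multiset with its counting measure. For a signed measure $\nu$ on $X$ of total mass at most zero, let
\[
\norm{\nu}=\sup\Big\{\sum_x F(x)\nu(x)\ :\ F\ge0 \text{ is $1$-Lipschitz}\Big\}.
\]
This quantity is subadditive and positively homogeneous, and $\norm{-\nu}=\norm{\nu}$ when the total mass is zero. For multisets with $|P|\le|Q|$, linear programming duality and integrality of bipartite matching show that $\norm{P-Q}$ is the least cost of matching $P$ into $Q$. For an assignment $f:U\to Y$, let $\cost(f)=\sum_{x\in U}\dist(x,f(x))$. We write $f(\nu)$ for the image of a measure $\nu$ under $f$. Thus $\norm{U-f(U)}\le\cost(f)$.

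\subparagraph*{Subroutines.}
The \emph{greedy assignment with capacity $3\kappa$} sends each arriving point to the nearest site in $Y$ that has received fewer than $3\kappa$ points. The following bound is known~\cite{CFFHT,AAP}.

\begin{lemma}\label{lem:greedy}
If $f:R\to Y$ sends at most $\kappa$ points to each site, then the greedy assignment $g$ with capacity $3\kappa$ satisfies $\cost(g)\le3\cost(f)$, in any arrival order.
\end{lemma}

Let $\tau=|U|/|Y|\ge1$. An assignment $U\to Y$ is \emph{balanced} if every site receives between $\floor{\tau/2}$ and $\lceil2\tau\rceil$ points. A cheapest one can be found by minimum-cost flow. The next lemma is our link to $\NN(X)$.

\begin{lemma}\label{lem:balanced}
Fix constants $b\ge2$ and $\tau_0\ge1$. For every $X$ there are numbers $\gamma_0,\gamma_1,\ldots\ge0$ with $\sum_j\gamma_j=O(\NN(X))$ and the following property. Let $U$ and $Y$ be the points arriving at two fixed disjoint sets of times, with $|Y|=b^j\le|U|\le\tau_0b^j$. Then the cheapest balanced assignment $U\to Y$ has expected cost at most $\gamma_j$.
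\end{lemma}

Both lemmas are proved in the Appendix. We also use two results of Hoeffding~\cite{Hoe}. Chernoff bounds remain valid for sampling without replacement. Moreover, if $S$ is the sum of $\ell$ numbers drawn without replacement from a list with entries in $[-w,w]$, then
\begin{equation}\label{eq:hoeffding}
\Prob[S-\E S\ge\lambda]\le\exp\big(-\lambda^2/(2\ell w^2)\big)\qquad(\lambda\ge0).
\end{equation}

\section{High-Probability Bounds}

\subsection{Algorithm Description}

Algorithm~\ref{alg:sweep} keeps one large block labelled $x_1$, the \emph{reserve}. All other empty cells are blocks of size one, which we call \emph{loose}.

\begin{algorithm}[ht]
\caption{One sweep per phase}\label{alg:sweep}
Place the first $\min(n,576)$ points in the first cells; $t_1\gets\min(n,576)$; $k\gets1$\;
\While{$N_k:=\floor{\min(t_k,n-t_k)/24}$ is at least $24$}{
 Let $Y_k$ be the $N_k$ earliest arrivals that are not in $Y_1\cup\dots\cup Y_{k-1}$\;
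 Match the labels of the loose cells into the multiset $12Y_k$ at minimum cost, and relabel the cells accordingly\;
 Release cells from the reserve, along a doubled minimum spanning tree of $Y_k\cup\{x_1\}$, until each point of $Y_k$ labels $12$ loose cells\;
 Let $R_k$ be the next $2N_k$ arrivals. Place each $x\in R_k$ in a loose cell labelled $g_k(x)$, where $g_k$ is the greedy assignment to $Y_k$ with capacity $12$\;
 $t_{k+1}\gets t_k+2N_k$; $k\gets k+1$\;
}
Place the remaining points in the remaining cells from left to right\;
\end{algorithm}

The algorithm is well defined. The reserve is large enough because $12N_k\le n-t_k$. Since $\sum_{i<k}N_i\le t_k/2$ and $N_k+N_{k+1}\le t_k/2$, both $Y_k$ and $Y_{k+1}$ arrive before $R_k$. Finally, $\floor{11N_k/12}\le N_{k+1}\le2N_k$ and $N_k\ge24$, so
\begin{equation}\label{eq:slack}
10N_k-12N_{k+1}\le-N_k/2 .
\end{equation}
Hence the $10N_k$ cells left over from phase $k$ fit into $12Y_{k+1}$.

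Each phase processes at least $\min(t_k,n-t_k)/24$ points. So $N_k$ lies in any given range $[2^i,2^{i+1})$ for only $O(1)$ phases, and there are $O(\log n)$ phases in total. Fewer than $576$ points remain after the last phase.

\subsection{Cost Analysis}

Let $\mathcal N$ consist of the measures $R_k-4Y_k$ for all phases, and $12Y_k-R_k-12Y_{k+1}$ for all phases but the last. Lemma~\ref{lem:greedy} gives $\cost(g_k)\le3\norm{R_k-4Y_k}$. The matching in phase $k+1$ has cost
\[
\norm{12Y_k-g_k(R_k)-12Y_{k+1}}\le\norm{12Y_k-R_k-12Y_{k+1}}+\cost(g_k).
\]
Therefore
\begin{equation}\label{eq:sweepcost}
\cost(A)=O\Big(\operatorname{diam}(X)+\sum_k\MST(Y_k\cup\{x_1\})+\sum_{\nu\in\mathcal N}\norm{\nu}\Big).
\end{equation}
Each $\nu\in\mathcal N$ puts fixed weights in $[-12,12]$ on the points arriving at a fixed set of $s=\Theta(N_k)$ times, its \emph{time set}. By~\eqref{eq:slack}, these weights sum to at most $-s/10$.

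\begin{lemma}\label{lem:tail}
Take $s$ weights in $[-12,12]$ with sum at most $-s/20$. Let $\nu$ be obtained by assigning them to a set $U$ of $s$ points by a uniformly random bijection. If $L>0$ and $L\ge\MST(U)$, then $\E\exp(c\norm{\nu}/L)\le2$ for an absolute constant $c>0$.
\end{lemma}

\begin{proof}
Fix a cyclic order $u_1,\dots,u_s$ of $U$ of length at most $2L$. Let $\Phi_i\ge0$ be the maximum, over $0\le\ell<s$, of the total weight of the $\ell$ consecutive points ending at $u_i$. The total weight is negative, so $\Phi_i=\max(0,\Phi_{i-1}+\nu(u_i))$. For every $1$-Lipschitz $F\ge0$ we get
\[
\sum_iF(u_i)\nu(u_i)\le\sum_iF(u_i)(\Phi_i-\Phi_{i-1})\le\sum_i\Phi_i\dist(u_i,u_{i+1}).
\]
By~\eqref{eq:hoeffding}, for $\lambda>0$,
\[
\Prob[\Phi_i\ge\lambda]\le\sum_{\ell\ge1}\exp\Big(-\frac{(\lambda+\ell/20)^2}{288\ell}\Big)=O(e^{-\lambda/2880}).
\]
Thus $\E e^{2c\Phi_i}\le2$ for a small absolute $c$. The numbers $\dist(u_i,u_{i+1})/(2L)$ sum to at most one, so convexity of the exponential completes the proof.
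\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:whp}(a)]
We may assume $\OPT>0$. The first two terms of~\eqref{eq:sweepcost} are always $O(\log n)\cdot\OPT$.

Each time set is a union of two intervals, and each time lies in at most five time sets. If two time sets meet, one contains the left endpoint of an interval of the other. So any $m$ time sets form at most $8m$ intersecting pairs, and greedy colouring divides $\mathcal N$ into $17$ classes, each with pairwise disjoint time sets.

Fix a class, and condition on the set of points arriving in each of its time sets. The orders within these sets are independent and uniform. By Lemma~\ref{lem:tail} with $L=\OPT$, the sum $S$ of $\norm{\nu}$ over the class satisfies $\E e^{cS/\OPT}\le2^{O(\log n)}$. Markov's inequality and a union bound over the classes finish the proof.
\end{proof}

For part (b) we need two standard estimates, proved in the Appendix.

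\begin{lemma}\label{lem:cube}
Let $d\ge2$. Any $s$ points in a cube of side $\Delta$ have a spanning tree of weight at most $4\sqrt d\,\Delta s^{1-1/d}$. For $n$ i.i.d.\ uniform points in $[0,1]^d$, we have $\OPT\ge\sqrt d\,n^{1-1/d}/(8e)$ with probability at least $1-e^{-(n-1)}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:whp}(b)]
It suffices to bound~\eqref{eq:sweepcost} by $O(\sqrt d\,n^{1-1/d})$. For the spanning trees this follows from Lemma~\ref{lem:cube} by a geometric sum, since $1-1/d\ge1/2$. A measure $\nu\in\mathcal N$ with $s$ times has $\norm{\nu}\le12s\sqrt d$, so those with $s\le\sqrt n$ contribute $O(\sqrt{dn})$ in total.

Now let $s>\sqrt n$. As in~\cite{KPT}, halve the coordinates cyclically. Stop at $B\in[n^{1/4},2n^{1/4}]$ congruent boxes, each of which fits in a cube of side $2B^{-1/d}$. By Bernstein's inequality, with probability $1-O(Be^{-\Omega(s/B)})$ every box $Q$ receives $s_Q\le2s/B$ points of $\nu$, of total weight at most $-s_Q/20$.

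Condition on the box of each point, and assume this event. The restrictions $\nu_Q$ of $\nu$ to the boxes are independent, and the points within a box are exchangeable. So Lemma~\ref{lem:tail} applies to each $\nu_Q$ with $L=16\sqrt d\,s^{1-1/d}/B$. With probability at least $1-2^Be^{-2B}$,
\[
\norm{\nu}\le\sum_Q\norm{\nu_Q}\le2BL/c=O(\sqrt d\,s^{1-1/d}).
\]
A union bound over $\mathcal N$ and another geometric sum complete the proof.
\end{proof}

\section{Instance-Optimal Online TSP}

In this section we prove Theorem~\ref{thm:upper}. Set
\[
b=2^{17},\qquad a=2^{10},\qquad\text{so that } a^2=8b .
\]
Hidden constants may depend on $a$ and $b$. If $n<17b^6$, filling the array from left to right has expected cost $O(\NN(X))$. Otherwise, let $J\ge1$ be the largest integer with $17b^{J+5}\le n$.

\subsection{Algorithm Description}

\subparagraph*{The Tree.}
We take the nodes of a tree from the even arrivals, and forecasts of future demand from the odd arrivals:
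\[
Y_j=\{x_{2i}:b^j\le i<2b^j\}\quad(0\le j\le J),\qquad Z(N)=\{x_1,x_3,\dots,x_{2N-1}\}.
\]
The nodes of level $j$ are the points of $Y_j$, and the root is $x_2$. Once $Y_j$ has arrived, the parent map $p:Y_j\to Y_{j-1}$ is chosen as a cheapest balanced assignment. Every node above level $J$ thus has between $b/2$ and $2b$ children, which we order arbitrarily. The edge from $v$ to $p(v)$ has weight $\dist(v,p(v))$.

A \emph{random downward walk} repeatedly moves to a uniformly random child until it reaches a leaf. For each node $v$ we independently sample one such walk from $v$, the \emph{spine} of $v$, and reveal it as the tree grows. For $j\ge\lev(v)$, the \emph{height} of $v$ relative to level $j$ is $h=j-\lev(v)$. The \emph{outlet} $o_j(v)$ is the node $\floor{h/4}$ steps down the spine of $v$. Let $\pi_j(v)$ be the distribution of the leaf reached by a fresh random downward walk from $o_j(v)$.

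For a measure $\lambda$ on the nodes of one level, let $\lambda[u]$ be its mass in the subtree of $u$. If $\lambda$ lives on the leaves, its \emph{projection} $[\lambda]_j$ gives mass $\lambda[u]$ to each $u\in Y_j$. If also $\lambda\ge0$, its \emph{rounding} $\widehat\lambda$ gives to each left-to-right prefix of the leaves the floor of its $\lambda$-mass. Then $\widehat\lambda$ is a nonnegative integer measure with $|\widehat\lambda[u]-\lambda[u]|<1$ for all $u$. It has the same total mass as $\lambda$ when that mass is an integer, and $[\widehat\lambda]_j$ is determined by $[\lambda]_j$.

\subparagraph*{Phases.}
There are two stages. Phase $k$ has a level $j=j_k$, a \emph{forecast} $T_k$ and a batch $R_k$ of arrivals. Each stage has parameters $q,\beta,\eta$. Let $n_j=100b^{j+1}$.
\begin{itemize}
\item \textbf{Ascent} ($q=b^4$, $\beta=b$, $\eta=0$). There is one phase for each level $j=0,\dots,J-1$. Its forecast is $Z(16b^j)$ and its batch is $x_{n_j+1},\dots,x_{n_{j+1}}$. The stage ends in a terminal state of level $J$ with forecast $Z(16b^J)$.
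\item \textbf{Descent} ($q=b^5$, $\beta=1$, $\eta=1$). Start with $N=\floor{(n-n_J)/b^5}\in[16b^J,17b^{J+1})$. While $N>16$, run a phase whose level is the largest $j\le J$ with $N\ge16b^j$. Its forecast is $Z(N)$ and its batch is the next $qb^j$ arrivals. Then decrease $N$ by $b^j$. The stage ends in a terminal state of level $0$ with forecast $Z(16)$.
\end{itemize}
For the last phase $k$ of a stage, the index $k+1$ refers to the terminal state. The schedule depends only on $n$. The level changes by at most one from $k$ to $k+1$, and each level has at most $17b$ descent phases. Moreover,
\[
16b^j\le|T_k|<17b^{j+1},\qquad b^j\le|R_k|\le qb^j .
\]
The sets $Y_0,\dots,Y_j$ and $T_k$ arrive before $R_k$. Every descent batch arrives after all nodes and forecasts.

\subparagraph*{Units and Pipes.}
Apart from a \emph{reserve} block labelled by the root, the empty cells are divided into intervals called \emph{units}. A unit is either a block by itself, called \emph{loose}, or a part of a pipe. In the descent, units are single cells. In the ascent, every unit is split into $b$ units in each phase.

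In a phase of level $j$, every node $v$ with $1\le\lev(v)\le j$ has a pipe. It has one end \emph{at $v$}, labelled $o_j(v)$, and one end \emph{at $p(v)$}, labelled $o_j(p(v))$. At most $2b+1$ pipe ends are at any node. The pipe of $v$ releases exactly $2\sigma_k(v)$ units in phase $k$, where, with $h=j-\lev(v)$,
\[
\sigma_k(v)=\begin{cases}(b-a)a^h/2&\text{in the ascent, if } j<J-1,\\ ba^h/2&\text{in the ascent, if } j=J-1,\\ a^h&\text{in the descent.}\end{cases}
\]
So $\sigma_k(v)$ is an integer in $[a^h,ba^h]$.

In the ascent, the pipe of $v$ is created from a single unit just before the phase of level $\lev(v)$. It then holds $a^h$ units at the start of the phase in which $v$ has height $h$, and the last phase empties it. Let $Y_k^+$ be the set of nodes whose pipes are created at the end of phase $k$. This is $Y_{j+1}$ in an ascent phase with $j<J-1$, and is empty otherwise. All descent pipes are created at the start of the descent, each with exactly the number of cells that it will release.

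\subparagraph*{Credit.}
The \emph{planned delivery} of the pipe of $v$ in phase $k$ is the measure
\[
P_k(v)=\sigma_k(v)\big(\pi_{j_k}(v)+\pi_{j_k}(p(v))\big).
\]
Let $P_k=\sum_{1\le\lev(v)\le j_k}P_k(v)$. The \emph{credit} at the start of phase $k$ is the total future delivery of the existing pipes, counted in current units:
\[
\Gamma_k=\sum_{l\ge k}\beta^{-(l-k+1)}\sum_{1\le\lev(v)\le\min(j_k,j_l)}P_l(v).
\]
Here $l$ ranges over the remaining phases of the stage. In a terminal state the credit is zero. The total mass of $\Gamma_k$ is the number of units inside pipes.

The projection $[\Gamma_k]_{j_k}$ depends only on the tree and the spines down to level $j_k$, so the algorithm can compute it. Indeed, if an outlet lies below level $j_k$, the corresponding projection is a point mass on the spine. A new pipe of a node $v$ has credit of mass one, all of it below $p(v)$. Therefore, with $j=j_k$,
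\begin{equation}\label{eq:credit}
[\Gamma_{k+1}]_j=\beta[\Gamma_k]_j-[P_k]_j+p(Y_k^+).
\end{equation}

\subparagraph*{The Invariant.}
Let $f_k:T_k\to Y_{j_k}$ be a cheapest balanced assignment. At the start of each phase, and in each terminal state, the labels of the loose units form the multiset
\begin{equation}\label{eq:invariant}
H_k=q\,f_k(T_k)-[\widehat\Gamma_k]_{j_k}.
\end{equation}
In words, loose units and credit together match the forecast. There are $q|T_k|$ units in total.

\subparagraph*{One Phase.}
Phase $k$, of level $j$, has four steps.
\begin{enumerate}
\item \textbf{Serve.} Let $g_k:R_k\to Y_j$ be the greedy assignment with capacity $6q$. Place each $x\in R_k$ in the first cell of a loose unit labelled $g_k(x)$, using each unit at most once. In the ascent, then split the empty cells of every unit, loose or not, into $b$ units whose sizes differ by at most one.

\item \textbf{Measure the imbalance.} Let $U_k=T_k\cup T_{k+1}$ in the ascent, and $U_k=T_k\cup R_k$ in the descent. Shuffle $U_k$ uniformly at random. From the shuffled list, ignoring arrival times, compute a cheapest balanced assignment $\psi_k:U_k\to Y_j$. Define two measures of total mass zero:
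\begin{align*}
\nu_k&=qT_{k+1}-\beta qT_k+\eta R_k,\\
\delta_k&=\psi_k(\nu_k)+[\Gamma_{k+1}-\widehat\Gamma_{k+1}]_j-\beta[\Gamma_k-\widehat\Gamma_k]_j .
\end{align*}
For each node $v$ with a pipe, let $\varphi_k(v)$ be an integer in $[-\sigma_k(v),\sigma_k(v)]$ nearest to $\delta_k[v]$.

\item \textbf{Release.} The pipe of $v$ releases $\sigma_k(v)+\varphi_k(v)$ units from its end at $v$, and $\sigma_k(v)-\varphi_k(v)$ units from its end at $p(v)$. When an end at $u$ releases $s$ units, they become loose. Their labels are the multiset $[\widehat{s\pi_j(u)}]_j$, taken in depth-first order.

\item \textbf{Relabel.} Use a minimum-cost matching to relabel the loose units so that their labels form $H_{k+1}+Y_k^+$. For each $v\in Y_k^+$, turn one unit labelled $v$ into the pipe of $v$, by relabelling one end to $p(v)$. Move the labels of all nonempty pipes to their outlets for level $j_{k+1}$.
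\end{enumerate}

\subparagraph*{Initialization, Turning Point and Final Points.}
We place the first $n_0$ points in the first cells and relabel the remaining block with the root. From this block we cut $16b^4$ loose units of $2b^J$ cells each. The rest is the reserve.

At the end of the ascent, we split all units into single cells. Along one depth-first traversal of the tree, we release from the reserve the loose cells still needed for~\eqref{eq:invariant} in the first descent phase. In the same traversal we release the descent pipe of each $v$, with labels $p(v)$ and $v$. We then move the labels of the pipes to their outlets for level $J$.

At the end of the descent, fewer than $17b^5$ cells are empty, and all are labelled by the root. We fill them from left to right.

\subsection{Feasibility}

\begin{lemma}\label{lem:credit}
For every phase $k$ and every $u\in Y_{j_k}$, we have $\widehat\Gamma_k[u]\le b^4$.
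\end{lemma}

\begin{proof}
Consider a phase $l$ and a node $u'\in Y_{j_l}$. Let $v$ be the ancestor of $u'$ at height $h\ge0$. Then $\pi_{j_l}(v)[u']\le(2/b)^{h-\floor{h/4}}\le2^{-12h}$. So the pipe ends at $v$ plan to deliver at most $(2b+1)ba^h2^{-12h}=(2b+1)b\,4^{-h}$ to $u'$. The ends at all heights $h\ge s$ together plan to deliver at most $3b^24^{-s}$.

In the ascent, let $j_l=j_k+s$. Only ends at heights $h\ge s$ count towards $\Gamma_k$, and $u$ has at most $(2b)^s$ descendants at level $j_l$. Hence
\[
\Gamma_k[u]\le\sum_{s\ge0}b^{-s-1}(2b)^s\cdot3b^24^{-s}=6b .
\]
In the descent, let $j_l=j_k-s$. The ancestor of $u$ at level $j_l$ is planned to receive at most $3b^2$. All outlets of phase $l$ are at level $j_l$ or above, so at most a fraction $(2/b)^s$ of this mass lies below $u$. Hence $\Gamma_k[u]\le17b\cdot3b^2\sum_{s\ge0}(2/b)^s\le102b^3$. In both cases, rounding adds less than one.
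\end{proof}

\begin{lemma}
The algorithm can always carry out all its steps, and it maintains~\eqref{eq:invariant}.
\end{lemma}

\begin{proof}
The initial units fit because $n_0+32b^{J+4}\le n$, and they satisfy~\eqref{eq:invariant}.

Since $|T_k|\ge16b^{j_k}$, the assignment $f_k$ sends at least $8$ points to each node. By Lemma~\ref{lem:credit}, $H_k$ contains each node of $Y_{j_k}$ at least $7q$ times. This suffices for Step~1.

At level $j$ of the ascent, every unit has between $1+b+\dots+b^{J-j}$ and $2b^{J-j}$ cells. Indeed, this holds for $j=0$, and it is preserved by removing at most one cell and splitting evenly. So no unit vanishes during the ascent, and each ends with one or two cells.

Step~3 is feasible by the choice of the pipe sizes. After it there are $\beta q|T_k|-\eta|R_k|=q|T_{k+1}|$ units. The number of those in pipes is the mass of $\Gamma_{k+1}$ minus $|Y_k^+|$. Exactly $|H_{k+1}|+|Y_k^+|$ units are therefore loose, as Step~4 requires.

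At the end of the ascent, each node of $Y_J$ labels at most $32b^4$ units, hence at most $64b^4\le7b^5$ cells. These labels form a submultiset of the first descent multiset $H_k$. The descent needs $b^5\floor{(n-n_J)/b^5}$ cells in total, and $n-n_J$ cells are empty. So the reserve can supply the rest, and it keeps fewer than $b^5$ cells.
\end{proof}

\subsection{Cost Analysis}

Let $W_i=\sum_{v\in Y_i}\dist(v,p(v))$, with $W_0=W_{J+1}=0$, and let $W=\sum_iW_i$. Let $L_j(u)$ be the total weight of the subtree rooted at $u$, cut off at level $j$. For phase $k$, of level $j$, we distinguish three sources of cost:
\begin{align*}
\mathrm{Local}_k&=\cost(f_k)+\cost(f_{k+1})+\cost(g_k)+\cost(\psi_k)+W_j+W_{j+1},\\
\mathrm{Sweep}_k&=\sum_{\lev(v)\le j}L_j(o_j(v)),\\
\mathrm{Error}_k&=\sum_{1\le\lev(v)\le j}\big|\delta_k[v]-\varphi_k(v)\big|\,L_j(p(v)).
\end{align*}
Substituting~\eqref{eq:credit} into the definition of $\delta_k$ gives
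\begin{equation}\label{eq:delta}
\delta_k=\psi_k(\nu_k)+p(Y_k^+)-[P_k]_j-[\widehat\Gamma_{k+1}]_j+\beta[\widehat\Gamma_k]_j .
\end{equation}

\begin{lemma}\label{lem:phase}
Apart from moving pipe labels to new outlets, phase $k$ costs $O(\mathrm{Local}_k+\mathrm{Sweep}_k+\mathrm{Error}_k)$.
\end{lemma}

\begin{proof}
Step~1 costs at most $2\cost(g_k)$. In Step~3, an end at $u$ is labelled $o_j(u)$, and all labels that it releases lie in the subtree of $o_j(u)$. This release costs at most $2L_j(o_j(u))$, so Step~3 costs $O(\mathrm{Sweep}_k)$. Creating pipes costs at most $2W_{j+1}$. It remains to bound the matching in Step~4.

For measures of equal total mass, write $\lambda\approx\lambda'$ if $\norm{\lambda-\lambda'}=O(\mathrm{Local}_k+\mathrm{Sweep}_k+\mathrm{Error}_k)$. Routing along the tree shows that every measure $\lambda$ on $Y_j$ of mass zero satisfies
\begin{equation}\label{eq:route}
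\norm{\lambda}\le\sum_{1\le\lev(u)\le j}|\lambda[u]|\dist(u,p(u)).
\end{equation}
In particular, the rounding at an end at $u$ changes its delivery by a measure of norm at most $L_j(o_j(u))$. So the multiset $H'$ of loose labels after Step~3 satisfies
\[
H'\approx\beta H_k-\eta g_k(R_k)+[P_k]_j+\sum_{1\le\lev(v)\le j}\varphi_k(v)\,[\pi_j(v)-\pi_j(p(v))]_j .
\]
By~\eqref{eq:route}, the measure multiplying $\varphi_k(v)$ has norm at most $L_j(p(v))$. Replacing every $\varphi_k(v)$ by $\delta_k[v]$ therefore changes the last sum by a measure of norm at most $\mathrm{Error}_k$.

After this replacement the sum telescopes to $\delta_k$. Indeed, for $u$ above level $j$ the coefficient of $[\pi_j(u)]_j$ is $\delta_k[u]-\sum_{p(v)=u}\delta_k[v]=0$, where for the root we use that $\delta_k$ has mass zero. For $u\in Y_j$, the measure $[\pi_j(u)]_j$ is the point mass at $u$. Now~\eqref{eq:invariant} and~\eqref{eq:delta} give
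\begin{align*}
H'&\approx\beta qf_k(T_k)-\eta g_k(R_k)+\psi_k(\nu_k)+p(Y_k^+)-[\widehat\Gamma_{k+1}]_j\\
&\approx\beta qT_k-\eta R_k+\nu_k+Y_k^+-[\widehat\Gamma_{k+1}]_j\\
&=qT_{k+1}+Y_k^+-[\widehat\Gamma_{k+1}]_j\\
&\approx H_{k+1}+Y_k^+ .
\end{align*}
The second line undoes assignments whose costs are part of $\mathrm{Local}_k$, on measures with $O(1)$ weight per point. The last line applies $f_{k+1}$ and moves the credit from level $j$ to level $j_{k+1}$. By Lemma~\ref{lem:credit}, that move sends at most $b^4$ mass across each edge between the two levels.
\end{proof}

The next lemma shows that a phase pays very little for edges far above its level.

\begin{lemma}\label{lem:decay}
Conditioned on the tree, every phase $k$ of level $j$ satisfies
\[
\E[\mathrm{Sweep}_k+\mathrm{Error}_k]=O\Big(\sum_{i\le j}2^{-(j-i)}W_i\Big).
\]
\end{lemma}

\begin{proof}
Fix a node $u$ with $1\le\lev(u)\le j$, and let $h=j-\lev(u)$.

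\smallskip\noindent\textbf{Step 1: Sweeps.}
Let $M(u)$ be the number of nodes $v$ for which $o_j(v)$ is a proper ancestor of $u$. Such a $v$ is an ancestor of $u$ at some height $h'>h$, and its spine heads towards $u$ for $\floor{h'/4}$ steps. Thus
\[
\E M(u)\le\sum_{h'>h}(2/b)^{\floor{h'/4}}=O(2^{-h}).
\]
Since $\mathrm{Sweep}_k=\sum_uM(u)\dist(u,p(u))$, this proves the bound for $\mathrm{Sweep}_k$.

\smallskip\noindent\textbf{Step 2: Integrality.}
If $M(u)=0$, then $\pi_j(v)[u]\in\{0,1\}$ for every $v$. In that case $P_k[u]$ is an integer, and by~\eqref{eq:delta} so is $\delta_k[u]$. As $\sigma_k(u)\ge a^h$, in all cases
\[
|\delta_k[u]-\varphi_k(u)|\le\big(|\delta_k[u]|-a^h\big)_++M(u).
\]

\noindent\textbf{Step 3: Concentration.}
Condition also on the shuffled list $U_k$, which determines $\psi_k$. The arrival times of $U_k$ are disjoint from those of all tree nodes. So these times are still assigned to the listed points by a uniformly random bijection.

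The weight of a point in $\nu_k$ depends only on its arrival time. These weights are $O(1)$ in absolute value and sum to zero. Since $\psi_k$ is balanced, it maps $O((2b)^h)$ points into the subtree of $u$. Thus $\psi_k(\nu_k)[u]$ is a sum of $O((2b)^h)$ weights drawn without replacement, and it has mean zero. It differs from $\delta_k[u]$ by at most $b+1$. Since $a^{2h}/(2b)^h=4^h$, inequality~\eqref{eq:hoeffding} gives an absolute $c>0$ with
\[
\E\big(|\delta_k[u]|-a^h\big)_+=O\big((2b)^he^{-c4^h}\big)=O(2^{-h}).
\]
Together with Steps 1 and 2, this shows $\E|\delta_k[u]-\varphi_k(u)|=O(2^{-h})$.

\smallskip\noindent\textbf{Step 4: Summation.}
The edge from $u$ to $p(u)$ is counted in $L_j(p(v))$ for at most $2b$ nodes $v$ of each height $h'\ge h$, and for none of smaller height. Its expected coefficient in $\mathrm{Error}_k$ is therefore $O(\sum_{h'\ge h}2^{-h'})=O(2^{-h})$.
\end{proof}

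\subparagraph*{Putting Everything Together.}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Lemma~\ref{lem:balanced} applies, with $\tau_0=2b^5$, to the parent maps and to all $f_k$ and $\psi_k$. It also applies to a cheapest balanced assignment $R_k\to Y_{j_k}$. That assignment has loads at most $2q$, so by Lemma~\ref{lem:greedy} it bounds $\cost(g_k)$ up to a factor of three. Each level has $O(1)$ phases, so
\[
\E W=O(\NN(X)),\qquad\sum_k\E\,\mathrm{Local}_k=O(\NN(X)).
\]
We now add up all costs.
\begin{itemize}
\item \textbf{Phases.} By Lemmas~\ref{lem:phase} and~\ref{lem:decay}, their expected total cost, excluding moves to new outlets, is $O(\sum_k\E\,\mathrm{Local}_k+\E W)$.
\item \textbf{Moving pipe labels.} The label of an end at $v$ moves along the spine of $v$. It moves only downwards in the ascent. In the descent it moves down once and then only upwards. The cost is therefore at most a constant times the total weight of all spines. Given the tree, an edge lies on at most $\sum_{s\ge1}(2/b)^s\le1$ spines in expectation, so the expected cost is $O(\E W)$.
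\item \textbf{Turning point.} The depth-first traversal costs at most $2W$.
\item \textbf{First and last points.} These cost $O(1)$ distances between points with fixed arrival times. Each distance has expectation at most $\NN(X)$.
\end{itemize}
Each item is $O(\NN(X))$, which proves the theorem.
\end{proof}

\section{A Matching Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Condition on the internal randomness, so that the algorithm is deterministic. Let $B(x,r)$ be the closed ball of radius $r$ around $x$, and define
\[
\rho_t(x)=\inf\Big\{r\ge0:\ \D(B(x,r))>\frac1{2(n-t+1)}\Big\}\qquad(1\le t\le n).
\]
This radius is finite, $1$-Lipschitz in $x$, and nondecreasing in $t$.

\smallskip\noindent\textbf{Step 1: One pair of cells.}
Fix two neighbouring cells, and let $s<t$ be the random times at which they are filled. We claim that
\begin{equation}\label{eq:pair}
\E\rho_t(x_s)\le2\,\E\dist(x_s,x_t).
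\end{equation}
Fix $r\ge0$. Let $\theta$ be the least $i>s$ with $\rho_i(x_s)>r$, or $\infty$ if there is none. Then $\rho_t(x_s)>r$ if and only if $\theta\le t$. For each $i$, the event $\{\theta=i\le t\}$ is determined by $x_1,\dots,x_{i-1}$. On this event, $B(x_s,r)$ has mass at most $1/(2(n-i+1))$. So, with conditional probability at least $1/2$, none of $x_i,\dots,x_n$ lies in this ball, and then $\dist(x_s,x_t)>r$. Summing over $i$ and integrating over $r$ proves~\eqref{eq:pair}.

\smallskip\noindent\textbf{Step 2: All pairs.}
For the same pair, $\rho_s(x_s)+\rho_t(x_t)\le2\rho_t(x_s)+\dist(x_s,x_t)$. Every cell belongs to some neighbouring pair. Summing over the pairs and using~\eqref{eq:pair}, we get
\begin{equation}\label{eq:radii}
\sum_{t=1}^n\E_{x\sim\D}\,\rho_t(x)\le5\,\E\cost(A).
\end{equation}

\noindent\textbf{Step 3: Comparison with the tree.}
Write $\omega=\D(B(x,r))$. Then
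\[
\NN_n(\D)=\E_{x\sim\D}\int_0^\infty\sum_{t=1}^{n-1}(1-\omega)^t\,dr .
\]
Let $m(x,r)$ be the number of $t$ with $\rho_t(x)\ge r$. It is at least $\min(n,\floor{1/(2\omega)})$, where $1/0=\infty$. If $\omega\le1/2$, the inner sum is at most $\min(n,1/\omega)\le4m(x,r)$. If $\omega>1/2$, it is at most $2(1-\omega)$. Integrating these bounds gives
\[
\NN_n(\D)\le4\sum_{t=1}^n\E_{x\sim\D}\,\rho_t(x)+2\,\E\dist(x_1,x_2)\le22\,\E\cost(A),
\]
by~\eqref{eq:radii} and because $\cost(A)\ge\dist(x_1,x_2)$.
\end{proof}

\section{Conclusion and Open Directions}

For random-order inputs in general metrics, the optimal high-probability competitive ratio of Online TSP is $\Theta(\log n)$. For every distribution, the optimal expected cost is the expected weight of the online nearest-neighbour tree, up to constants, and knowing the distribution helps by at most a constant factor. We leave three questions open. Can one algorithm satisfy both Theorem~\ref{thm:whp} and Theorem~\ref{thm:upper}? What is the optimal high-probability cost for each individual distribution? Is there a simple instance-optimal algorithm with a small constant?

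\appendix
\section{Deferred Proofs}

\subsection{Proof of Lemma~\ref{lem:greedy}}

\begin{proof}
Since $|R|\le\kappa|Y|$, some site never becomes full. Let $F(y)$ be the distance from $y$ to the nearest such site, and let $S=\kappa\sum_{y\in Y}F(y)$. Each $x\in R$ satisfies $\dist(x,g(x))\le\dist(x,f(x))+F(f(x))$. Hence $\cost(g)\le\cost(f)+S$.

The function $F$ is $1$-Lipschitz, and it vanishes on every site that receives fewer than $3\kappa$ points. Therefore
\[
3S=\sum_xF(g(x))\le\cost(g)+\cost(f)+\sum_xF(f(x))\le2\cost(f)+2S .
\]
So $S\le2\cost(f)$, and the lemma follows.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:balanced}}

\begin{proof}
We construct a hierarchy of partitions of $X$, which is used only in this proof.

\smallskip\noindent\textbf{Step 1: Radii.}
For each $x$, order the other elements by distance from $x$, and let $r_s(x)$ be the distance to the $s$-th. This element is the earliest in the order to arrive before $x$ exactly when, among $x$ and its $s$ nearest elements, it arrives first and $x$ arrives second. Hence
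\[
\NN(X)=\sum_x\sum_{s=1}^{n-1}\frac{r_s(x)}{s(s+1)}.
\]
Let $I$ be the least $i\ge1$ with $6\cdot4^i>n$. For $1\le i<I$, put $m_i=3\cdot4^i$ and $S_i=\sum_xr_{m_i}(x)$. The terms with $m_i\le s<2m_i$ contribute at least $S_i/(2m_i)$, so
\begin{equation}\label{eq:Si}
\sum_{1\le i<I}4^{-i}S_i\le6\,\NN(X).
\end{equation}

\noindent\textbf{Step 2: Nested partitions.}
We build successively coarser partitions $\mathcal P_0,\dots,\mathcal P_I$ of $X$, with a centre for each part. For $i<I$, all parts of $\mathcal P_i$ will have size in $[4^i,3\cdot4^i]$. Let $E_i$ be the sum over $x\in X$ of the distance from $x$ to the centre of its part in $\mathcal P_i$. The partition $\mathcal P_0$ consists of singletons, and $E_0=0$.

Let $1\le i<I$ and write $r=r_{m_i}$. In the manner of Mettu and Plaxton~\cite{MP}, scan the points by increasing $r$, and keep $x$ if it is at distance more than $2r(x)$ from all points kept so far. Every $x$ is then within $2r(x)$ of a kept point. Partition $X$ into the Voronoi cells $V_z$ of the kept points $z$. Two kept points $z,z'$ are more than $2\max(r(z),r(z'))$ apart. So $V_z$ contains every point within $r(z)$ of $z$, and $|V_z|\ge m_i$.

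Assign each part $C\in\mathcal P_{i-1}$ fractionally to the kept points, giving $z$ the fraction $|C\cap V_z|/|C|$. Let the price of assigning all of $C$ to $z$ be $|C|$ times the distance from its centre to $z$. The total price is at most $E_{i-1}+2S_i$. The fractions received by each $z$ sum to at least $m_i/(3\cdot4^{i-1})=4$. By integrality of minimum-cost flow, there is an integral assignment, of no larger price, that gives each $z$ at least four parts.

The parts assigned to $z$ have total size at least $4^i$. Collect them into groups, closing a group as soon as its size reaches $4^i$, and add any remainder to the last closed group. Each group has size in $[4^i,3\cdot4^i]$. These groups, with centre $z$, are the parts of $\mathcal P_i$. We obtain $E_i\le2E_{i-1}+2S_i$, and~\eqref{eq:Si} gives $\sum_{i<I}4^{-i}E_i\le24\,\NN(X)$.

Finally, let $\mathcal P_I=\{X\}$, with the best centre in $X$. Then $E_I\le n\,\E\dist(x_1,x_2)\le6\cdot4^I\,\NN(X)$. Altogether,
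\begin{equation}\label{eq:Ei}
\sum_{i=1}^I4^{-i}E_i\le30\,\NN(X).
\end{equation}
Each part of $\mathcal P_i$ is a union of at most $24$ parts of $\mathcal P_{i-1}$, which we call its children.

\smallskip\noindent\textbf{Step 3: The assignment.}
Let $\tau=|U|/|Y|$. Call a part $C$ \emph{good} if
\[
\tfrac{\tau}{2}\,|C\cap Y|\le|C\cap U|\le2\tau\,|C\cap Y| .
\]
The part $X$ is good. Starting from it, repeatedly replace a part by its children whenever all of them are good. This ends with a partition into good parts. In each final part $C$, spread $C\cap U$ evenly over $C\cap Y$. The resulting assignment is balanced. Its cost in $C$ is at most $\lceil2\tau\rceil$ times the total distance from the points of $C\cap(U\cup Y)$ to the centre of $C$.

A good singleton contains no point of $U\cup Y$, because $U$ and $Y$ are disjoint. So we pay only for parts $C\in\mathcal P_i$ with $i\ge1$ that have a child which is not good.

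Put $\theta_{ij}=4^ib^j/n$. For a child $C'$ of $C$, the counts $|C'\cap Y|$ and $|C'\cap U|$ are hypergeometric, with means at least $\theta_{ij}/4$. The child is good if both counts lie between $2/3$ and $4/3$ times their means. Conditioning on the arrival time of one point $x$ can be realized by a single swap in the arrival order, which changes each count by at most one. By Chernoff bounds, conditioned on any arrival time of $x$, the probability that some child of $C$ is not good is $O(e^{-c\theta_{ij}})$ for an absolute $c>0$. Also $\Prob[x\in U\cup Y]\le(1+\tau_0)4^{-i}\theta_{ij}$. The expected cost is therefore at most
\[
\gamma_j:=c_0\sum_{i=1}^I4^{-i}E_i\,\theta_{ij}e^{-c\theta_{ij}},
\]
where $c_0$ depends only on $\tau_0$. For each $i$, the numbers $\theta_{ij}$ grow geometrically in $j$, so $\sum_j\theta_{ij}e^{-c\theta_{ij}}=O(1)$. Now~\eqref{eq:Ei} gives $\sum_j\gamma_j=O(\NN(X))$.
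\end{proof}

\subsection{Proof of Lemma~\ref{lem:cube}}

\begin{proof}
Given $k\ge2$ points in the cube, divide each side into $\lceil k^{1/d}\rceil-1\ge k^{1/d}/2$ equal pieces. There are fewer than $k$ subcubes, so two points are within distance $2\sqrt d\,\Delta k^{-1/d}$. Join them, discard one of them, and repeat. This builds a spanning tree of weight at most $\sum_{k\le s}2\sqrt d\,\Delta k^{-1/d}\le4\sqrt d\,\Delta s^{1-1/d}$.

For the second claim, put $\lambda=2e\sqrt d\,n^{1/d}$. For fixed $y$ and uniform $x\in[0,1]^d$,
\[
\E e^{-\lambda\norm{x-y}_2}\le\int_{\mathbb R^d}e^{-\lambda\norm{z}_1/\sqrt d}\,dz=(2\sqrt d/\lambda)^d=e^{-d}/n .
\]
So the path that visits the samples in a fixed order has length at most $L$ with probability at most $e^{\lambda L}(e^{-d}/n)^{n-1}$. There are $n!\le n^{n-1}$ orders. Taking $L=d(n-1)/(2\lambda)\ge\sqrt d\,n^{1-1/d}/(8e)$ gives $\Prob[\OPT\le L]\le e^{-d(n-1)/2}\le e^{-(n-1)}$.
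\end{proof}

\end{document}
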